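\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Compatible Full Conditionals Can Be Assembled\\ One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slavkovic and Sullivant characterized compatible discrete full conditionals,
with any pattern of zeros, by binomials attached to the induced circuits of a
bipartite graph. We prove their theorem by one short induction. The equations
for the joint distribution are imposed one edge at a time, always choosing an
edge whose ends are closest among the edges already treated. Each equation is
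then either met by a rescaling or implied by a single induced circuit.

\medskip\noindent
\emph{Key words:} Compatibility, Full conditionals, Induced circuit
\end{abstract}

\section{Introduction}

A statistical model is often easier to describe through conditional
distributions than through a joint distribution, as in the spatial models of
\citet{Besag1974}. Conditionals that are chosen separately, however, need not
come from any joint distribution. The question of when they do is studied by
\citet{AP1989} and \citet{Arnold1999}. For two positive matrices it is settled
by comparing odds ratios. With zero entries, longer products are needed.

Let $X_1,\ldots,X_n$ be random variables, with $X_k$ taking values in
$[d_k]=\{1,\ldots,d_k\}$, and fix partitions $(A_1,B_1),\ldots,(A_m,B_m)$ of
$[n]$. A \emph{cell} is a point $v\in[d_1]\times\cdots\times[d_n]$. A
\emph{slice} is a pair $s=(i,b)$, where $i\in[m]$ and $b$ is a state of
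$X_{B_i}$. We write $v\in s$ if the $B_i$-coordinates of $v$ equal $b$. For a
joint distribution $P$, put $P(s)=\sum_{v\in s}P_v$. Real arrays
$C^1,\ldots,C^m$ indexed by the cells are \emph{compatible full conditionals}
if, for some $P$, each conditional $p(X_{A_i}\mid X_{B_i})$ is defined and
equals $C^i$. That is,
\[
P(s)>0\quad\text{and}\quad C^i_v=P_v/P(s)
\qquad\text{whenever } v\in s=(i,b).
\]

\begin{prob}
Characterize compatibility by conditions on the entries of $C^1,\ldots,C^m$
alone.
\end{prob}

Let $G$ be the bipartite graph on the cells and slices which has an edge $vs$,
labelled $c_{vs}=C^i_v$, whenever $v\in s=(i,b)$. A \emph{circuit} is a cycle
$Z=(v_1,s_1,\ldots,v_r,s_r)$ on distinct vertices, with $r\ge2$. It is
\emph{induced} if it has no \emph{chord}, that is, no edge outside $Z$ joins
two vertices of $Z$. Its \emph{circuit binomial} is
\begin{equation}\label{eq:bin}
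f_Z=c_{v_1s_1}c_{v_2s_2}\cdots c_{v_rs_r}
   -c_{v_2s_1}\cdots c_{v_rs_{r-1}}c_{v_1s_r}.
\end{equation}
These are the graph $G_{\Delta,d}$ and the binomials of \citet{SS}, whose main
theorem is as follows.

\begin{thm}[Slavkovic and Sullivant]\label{thm:main}
The arrays $C^1,\ldots,C^m$ are compatible full conditionals if and only if
\begin{enumerate}
\item all their entries are nonnegative;
\item they all vanish on the same set of cells;
\item $\sum_{v\in s}c_{vs}=1$ for every slice $s$;
\item $f_Z=0$ for every induced circuit $Z$ of $G$.
\end{enumerate}
\end{thm}

The original proof rests on two algebraic results. One says that the induced
circuit binomials generate the unimodular toric ideal of $G$. The other, due to
\citet{GMS}, determines which nonnegative points of a toric variety lie in the
image of its parametrization.

There is also an elementary approach through ratios of probabilities along
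paths \citep{KW,YCW,Emerson}, parallel to Kolmogorov's criterion for
reversibility \citep{Kelly}; see \citet{KSJ} for a related matrix method. The
path criterion asks that every closed walk have ratio one. It can be made to
give Theorem~\ref{thm:main} in three steps. First pass from induced circuits
to all circuits by splitting along chords, as in \citet[Section~3]{Morton}.
Then pass from circuits to closed walks. Finally define the distribution by
products along paths from base points, and check that the choice of path does
not matter. This is the simplest route we know of in earlier work.

In this paper we replace those three steps by a single induction, which quotes
no other result. It uses condition 4 exactly as stated, and needs no identity
for a circuit with chords, no closed walks, and no comparison of products along
different paths. The work is saved by treating the edges in a suitable order.
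That order is borrowed from combinatorial optimization: choosing the edge whose
ends are closest, so that it closes a chordless cycle, is the device in
Camion's signing algorithm, as presented by \citet{CCV}. Our contribution is to
observe that the same rule, with infinite distances allowed, constructs the
joint distribution. The statement about generators of the toric ideal is a
separate result, which we neither use nor reprove.

Section~2 illustrates the method for two random variables. Section~3 gives the
induction, and Section~4 deduces Theorem~\ref{thm:main}. These two sections
contain the whole proof. Section~5 treats two examples with three variables.

\section{Two random variables}

Let $C_{ij}$ and $D_{ij}$ be candidates for $p(X_1=i\mid X_2=j)$ and
$p(X_2=j\mid X_1=i)$. The slices are the columns and the rows. We seek cell
weights $P_{ij}$, positive column weights $t_j$ and positive row weights $u_i$
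with
\[
P_{ij}=C_{ij}t_j\qquad\text{and}\qquad P_{ij}=D_{ij}u_i .
\]
There is one equation for each edge of $G$, and normalization can wait until
the end.

\begin{exmp}
For $0<\alpha,\beta,\gamma<1$, let
\[
C=\frac12\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix},\qquad
D=\begin{pmatrix}\alpha&1-\alpha&0\\0&\beta&1-\beta\\1-\gamma&0&\gamma
\end{pmatrix}.
\]
Deleting the three zero cells from $G$ leaves one circuit, with twelve edges.
Start from $u_1=1$ and visit the cells $12,22,23,33,31,11$ in turn. Each of the
first eleven equations determines a new weight, ending with
$P_{11}=(1-\alpha)(1-\beta)(1-\gamma)/(\beta\gamma)$. The twelfth equation,
$P_{11}=\alpha u_1$, holds exactly when
\[
(1-\alpha)(1-\beta)(1-\gamma)=\alpha\beta\gamma,
\]
which says that the circuit binomial vanishes. The values
$(\frac13,\frac13,\frac23)$ give the incompatible pair that \citet{SS} take
from \citet{Arnold1999}.
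\end{exmp}

With two conditionals every cell has degree two, so every circuit is induced
and the edges may be treated in any order. With three or more, we choose the
order so as to avoid chords.

\section{Labelled bipartite graphs}

Let $H$ be any finite simple bipartite graph with a positive label $c_{vs}$ on
each edge. We continue to write $v$ for vertices in one class and $s$ for
vertices in the other, and define $f_Z$ by \eqref{eq:bin}.

\begin{defn}
A \emph{solution} for a set $F$ of edges is a positive function $w$ on the
vertices of $H$ such that $w_v=c_{vs}w_s$ for all $vs\in F$. The
\emph{$F$-distance} between two vertices is the least length of a path joining
them with all its edges in $F$, or $\infty$ if there is no such path.
\end{defn}

\begin{prop}\label{prop:edge}
If $f_Z=0$ for every induced circuit $Z$ of $H$, then there is a solution for
the set of all edges of $H$.
\end{prop}

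\begin{proof}
Start with $F=\emptyset$ and $w\equiv1$. Given a solution $w$ for $F$, choose
an edge $vs\notin F$ whose ends are at the least $F$-distance. It suffices to
find a solution for $F\cup\{vs\}$.

If the distance is infinite, multiply $w$ by $c_{vs}w_s/w_v$ on the component
of $v$ in the graph $(V(H),F)$. This preserves the equations of $F$ and leaves
$w_s$ unchanged, so the equation of $vs$ now holds too.

Otherwise, let $v=v_1,s_1,\ldots,v_r,s_r=s$ be a shortest path in $F$. Together
with $vs$ it forms a circuit $Z$. A chord of $Z$ in $F$ would shorten the path,
and a chord outside $F$ would have its ends at smaller $F$-distance than $v$
and $s$. So $Z$ is induced. The equations along the path, and then $f_Z=0$,
give
\[
\frac{w_v}{w_s}
=\frac{c_{v_1s_1}c_{v_2s_2}\cdots c_{v_rs_r}}{c_{v_2s_1}\cdots c_{v_rs_{r-1}}}
=c_{v_1s_r}=c_{vs}.
\]
Thus $w$ is already a solution for $F\cup\{vs\}$.
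\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c_{vs}=P_v/P(s)$ on every edge, then conditions 1--3 are immediate. Both
terms of \eqref{eq:bin} equal $\prod_k P_{v_k}\big/\prod_k P(s_k)$, which gives
condition 4.

Conversely, assume conditions 1--4, and let $H$ be obtained from $G$ by
deleting the cells where the arrays vanish. The labels of $H$ are positive by
conditions 1 and 2. Since $H$ is an induced subgraph of $G$, its induced
circuits are induced in $G$. Hence condition 4 and Proposition~\ref{prop:edge}
give a solution $w$ for all edges of $H$. Put $w_v=0$ on the deleted cells, so
that $w_v=c_{vs}w_s$ on every edge of $G$. By condition 3,
\[
\sum_{v\in s}w_v=w_s>0\qquad\text{for every slice } s.
\]
In particular, the total weight $W$ of the cells is positive. The distribution
$P_v=w_v/W$ has $P(s)=w_s/W>0$ and $P_v/P(s)=c_{vs}$ for all $v\in s$.
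\end{proof}

The proof also selects the binomials to be checked for a given pattern of
zeros. Their number is the cyclomatic number of $H$, as in the usual spanning
tree test, and all of them come from induced circuits.

\begin{cor}\label{cor:count}
Fix a set $S$ of cells. Let $N$ be the number of slices, and let $\kappa$ be
the number of components of the subgraph $H$ of $G$ induced by $S$ and the
slices. There is a list of $(m-1)|S|-N+\kappa$ induced circuits of $G$ with the
following property: arrays with support $S$ that satisfy conditions 1--3 are
compatible if and only if the binomials of these circuits vanish.
\end{cor}

\begin{proof}
The edges and paths in the proof of Proposition~\ref{prop:edge} are chosen
without reference to the labels, so we may fix them once for $H$. There are
$m|S|$ steps. The number of components of $(V(H),F)$ falls from $|S|+N$ to
$\kappa$, dropping by one exactly at the steps with infinite distance. Each of
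the other $m|S|-(|S|+N-\kappa)$ steps uses one binomial, and condition 4 is
used nowhere else.
\end{proof}

\section{Trivariate examples}

We finish with the two models on three binary variables considered by
\citet{SS}. The first shows why the order of the edges matters.

\begin{exmp}
Let $C$, $D$ and $E$ be positive candidates for $p(X_2,X_3\mid X_1)$,
$p(X_1,X_3\mid X_2)$ and $p(X_1,X_2\mid X_3)$. Write $s_i$ for the slice
$X_i=1$, and suppose that $F$ is the path
\[
111,\ s_1,\ 112,\ s_2,\ 211,\ s_3 .
\]
The edge from $111$ to $s_3$ would close a circuit with a chord, namely the
edge from $111$ to $s_2$. The rule takes that chord first, since its ends are
at distance three rather than five, and uses the binomial
$C_{111}D_{112}-C_{112}D_{111}$. Now $111$ and $s_3$ are at distance three, and
their equation follows from the vanishing of $D_{111}E_{211}-D_{211}E_{111}$.
In all, Corollary~\ref{cor:count} selects $2\cdot8-6+1=11$ of the $80$ induced
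circuits counted by \citet{SS}.
\end{exmp}

\begin{exmp}
Let $C$, $D$ and $E$ be candidates for $p(X_1\mid X_2,X_3)$,
$p(X_2\mid X_1,X_3)$ and $p(X_3\mid X_1,X_2)$ that satisfy conditions 1--3. The
cells and slices are the eight vertices and twelve edges of a cube. For
positive arrays, $2\cdot8-12+1=5$ binomials decide compatibility. If the arrays
vanish exactly at $111$ and $222$, the count is $2\cdot6-12+1=1$. The only
circuit of $H$ visits the cells $211,221,121,122,112,212$, so the arrays are
compatible if and only if
\[
D_{211}C_{221}E_{121}D_{122}C_{112}E_{212}
=D_{221}C_{121}E_{122}D_{112}C_{212}E_{211}.
\]
\end{exmp}

\end{document}
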